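\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\p{\partial}\def\tr{\mathrm{tr}\,}\def\ad{\widetilde}
\def\bG{\mathbf G}\def\bH{\mathbf H}\def\bP{\mathbf P}\def\bQ{\mathbf Q}
\def\bM{\mathbf M}\def\bW{\mathbf W}\def\bq{\mathbf q}\def\bv{\mathbf v}
\def\bE{\mathbf E}\def\bL{\mathbf L}\def\bK{\mathbf K}\def\bO{\mathbf O}
\def\bY{\mathbf Y}\def\bT{\mathbf T}\def\bPi{\mathbf\Pi}
\title{Rotating two--charge AdS black holes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Static AdS black holes with several charges are known in any number of dimensions, but their rotating versions have been found only in gauged supergravities, which require $d\le 7$. We construct exact black holes with two independent charges and one rotation for every $d\ge4$. They are supported by a $(d-4)$--form with a Chern--Simons coupling and mass squared $2(d-5)g^2$, and both terms are uniquely fixed by the solution. We also construct two--charge black holes with equal rotations in all planes for every odd $d\ge 7$, in a theory where the mass term is replaced by topological couplings to two auxiliary vectors. A $2\times2$ matrix form of the geometries allows us to verify all field equations analytically for arbitrary $d$.
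\end{abstract}
\newpage
\tableofcontents
\newpage

\section{Introduction}

Black holes with any two of the following three features are known in all dimensions: rotation, several charges, and AdS asymptotics. Neutral rotating AdS geometries were found in \cite{HHT,GLPP}, and asymptotically flat rotating geometries with two charges were generated by dualities in \cite{HS,CY}. Static AdS black holes with two charges were constructed in \cite{Chow,Lu}. Deshpande and Lunin \cite{DL} extended the static case to any number of gauge fields, and they showed that the harmonic ansatz fixes the scalar potential. They left open the rotating version of this problem: to find the additional terms in the action, and the solutions, when several gauge fields are excited in an arbitrary dimension.

All three features have been combined in gauged supergravities. Chow found two--charge black holes with one rotation in $d=4$ \cite{Chow4} and $d=5,6,7$ \cite{Chow}, and Wu obtained the five-- and seven--dimensional solutions from a generalized Kerr--Schild ansatz \cite{Wu5,Wu7}. Seven--dimensional geometries with equal and with independent rotations were found in \cite{CCLP} and \cite{BDHM}. The four--dimensional problem was recently solved for four and eight charges \cite{ML4,WW,ML8,WZ}. For $d\ge8$ there is no gauged supergravity with an AdS vacuum to supply an action. The only exact charged rotating AdS black holes of this type known to us there carry a single charge: the Kaluza--Klein solutions of \cite{WuKK}, and the odd--dimensional Einstein--Maxwell solutions of \cite{DL2}, which have equal rotations and use topological couplings to auxiliary fields.

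In this article we remove the restriction $d\le7$ for two charges and two patterns of rotation. Our main result concerns rotation in one plane. Chow \cite{Chow} wrote his metrics for $d=5,6,7$ in a common form, but he used a different action in each dimension, and he extended only the static case to higher $d$. We show that the same expression solves the equations of a single two--derivative theory for \emph{every} $d\ge4$. The missing ingredient is a Proca mass for the $(d-4)$--form, and for $d\ge8$ no topological term can replace it. Our second result is a new family of two--charge geometries with equal rotations in all odd dimensions. There we borrow from \cite{DL2} the idea of auxiliary topological fields. We do not solve the problem for several unequal rotations or for the general scalar couplings of \cite{DL}.

Section \ref{SecAct} introduces the fields. Section \ref{SecOne} presents the black holes with one rotation, extends them by a NUT parameter, and establishes uniqueness of the action and regularity of the horizon. Equal rotations are treated in section \ref{SecEq}. The equations of motion are verified in the appendices, which do not rely on any previously known solution.

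\section{Two gauge fields with a Chern--Simons coupling}
\label{SecAct}

We start from the models of \cite{DL} with the couplings inspired by string theory. For $k$ gauge fields, the scalar kinetic term in these models is
\begin{equation}
-\frac12\sum(\p\psi_I)^2-\frac{d-3}{4(d-2)-2k(d-3)}\Big[\sum\p\psi_I\Big]^2 .
\end{equation}
Along the direction $\psi_1=\dots=\psi_k$ this quadratic form has the eigenvalue $-(d-2)/[2(d-2)-k(d-3)]$, so for $d\ge6$ and $k\ge3$ one scalar is a ghost. Thus $k=2$ is the largest ghost--free model of this family in higher dimensions, and this is the case we study.

It is convenient to use the string frame metric $G_{MN}$ and to parameterize the scalars by two positive fields $H_I$:
\begin{equation}
e^{-4\Phi}=H_1H_2,\qquad e^{2\sigma}=Z_1=\frac1{Z_2}=\frac{H_1}{H_2},\qquad p\equiv d-4 .
\end{equation}
Adding a $p$--form potential $C$, as in the ungauged theory \cite{HS,CY,Chow}, we consider
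\begin{align}\label{S0}
S_0={}&\int d^dx\sqrt{-G}\,e^{-2\Phi}\Big[R+4(\p\Phi)^2-(\p\sigma)^2-\frac12\sum Z_I|F_I|^2-\frac{|dC|^2}{2H_1H_2}+g^2U\Big]\nonumber\\
&+\int F_1\wedge F_2\wedge C,\\
U={}&(p+1)^2+2(p+1)(H_1+H_2)-(p-1)H_1H_2 .\nonumber
\end{align}
Here $F_I=dA_I$, and $|X|^2=\frac1{j!}X_{M_1\dots M_j}X^{M_1\dots M_j}$ for a $j$--form $X$. The Einstein metric and the scalars used in \cite{DL} are
\begin{equation}
ds_E^2=(H_1H_2)^{\frac1{d-2}}ds^2,\qquad X_I=e^{-\psi_I}=H_I^{-1}(H_1H_2)^{\frac{d-3}{2(d-2)}} .
\end{equation}
For $C=0$ the action (\ref{S0}) is the $k=2$ model of \cite{Chow,DL}, with the potential $V=-g^2X_1X_2U$. Static solutions have $F_1\wedge F_2=0$, so they are blind to the couplings of $C$. Rotation switches this source on.

\section{Black holes with one rotation}
\label{SecOne}

\subsection{The action and the solution}

We supplement (\ref{S0}) by a mass term:
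\begin{equation}\label{Smass}
S=S_0-(d-5)g^2\int d^dx\sqrt{-G}\,e^{-2\Phi}|C|^2 .
\end{equation}
In the Einstein frame the new term is $-(d-5)g^2(X_1X_2)^{5-d}|C|^2$, so in the AdS vacuum $C$ has mass squared $2(d-5)g^2$. \emph{For every $d\ge4$, all equations of motion of (\ref{Smass}) are solved by}
\begin{align}\label{Sol1}
ds^2={}&-\frac{(1+g^2r^2)\Delta_\theta}{\Xi}dt^2+\frac{r^2+a^2}{\Xi}\sin^2\theta\,d\phi^2
+\rho\Big[\frac{dr^2}{\Delta_r}+\frac{d\theta^2}{\Delta_\theta}\Big]\nonumber\\
&+r^2\cos^2\theta\,d\Omega_p^2+\frac{2mh}{s_1^2-s_2^2}\Big[\frac{s_1^2K_1^2}{H_1}-\frac{s_2^2K_2^2}{H_2}\Big],\\
H_I={}&1+2ms_I^2h,\qquad A_I=\frac{2ms_Ih}{H_I}K_I,\qquad
C=\frac{2mas_1s_2\cos^{p+1}\theta}{\rho}\,\mathrm{vol}(S^p).\nonumber
\end{align}
The free parameters are $(m,a,s_1,s_2)$, and the remaining ingredients are
\begin{gather}
\rho=r^2+a^2\cos^2\theta,\qquad h=\frac{r^{5-d}}{\rho},\qquad
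\Delta_\theta=1-a^2g^2\cos^2\theta,\qquad \Xi=1-a^2g^2,\nonumber\\
K_1=\frac{c_1\hat c_2\Delta_\theta\,dt-c_2\hat c_1a\sin^2\theta\,d\phi}{\Xi},\qquad
K_2=K_1\big|_{1\leftrightarrow2},\nonumber\\
c_I=\sqrt{1+s_I^2},\qquad \hat c_I=\sqrt{1+a^2g^2s_I^2},\qquad R_I=r^2+a^2+2ms_I^2r^{5-d},\nonumber\\
\Delta_r=g^2R_1R_2+\Xi(r^2+a^2)-2mr^{5-d}\big[1+a^2g^2(s_1^2+s_2^2+s_1^2s_2^2)\big].\label{Dr}
\end{gather}
The sign of $C$ is tied to the orientation, which is fixed in (\ref{Lred1}). The last bracket in the metric is analytic and antisymmetric in $(s_1^2,s_2^2)$, so equal charges are not a singular case. By continuity, it suffices to prove the statement for $a,g>0$ and $s_1>s_2>0$.

The solution (\ref{Sol1}) contains several known geometries.
\begin{itemize}
\item For $a=0$ it is the static two--charge black hole of \cite{Chow,DL}. For $g=0$ it is the Horowitz--Sen solution \cite{HS}.
\item For $s_2=0$ the form $C$ vanishes, and one finds the singly rotating case of \cite{WuKK}. Setting also $s_1=0$ gives the metric of \cite{HHT}.
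\item For $d=4,5,6$ one recovers the solutions of \cite{Chow4,Chow}. The mass term becomes the axion potential in $d=4$, it vanishes in $d=5$, and it becomes the mass of the two--form of Romans supergravity in $d=6$. The cubic term of that theory does not contribute to (\ref{Sol1}).
\item For $d=7$ the metric, vectors and scalars are those of \cite{Chow,Wu7}. The supergravity three--form obeys a self--duality equation and has one more component than ours.
\end{itemize}
The use of two one--forms $K_I$ in the metric follows Wu \cite{Wu5,Wu7}.

\subsection{Generalization: matrix form and the NUT parameter}

We will verify a more general solution, which has a simpler structure. Take a constant symmetric $2\times2$ matrix $\bM$, a constant $\ell$, and $\bq=\mathrm{diag}(q_1,q_2)$ with distinct nonzero entries. Define
\begin{gather}
\bP=\bM+r^2+\bq\,r^{1-p},\qquad \bQ=\bM+z^2+\ell\,\bq\,z^{1-p},\qquad P=\det\bP,\quad Q=\det\bQ,\nonumber\\
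\rho=r^2-z^2,\qquad h=\frac{r^{1-p}-\ell z^{1-p}}{\rho},\qquad
b=\frac{zr^{-p}-\ell rz^{-p}}{\rho},\qquad L^2=-r^2z^2,\nonumber\\
\bH=\mathrm{diag}(H_1,H_2)=1+\bq h=\frac{\bP-\bQ}{\rho},\qquad
\bG=\bP\bH^{-1}\bQ=\rho\,(\bQ^{-1}-\bP^{-1})^{-1}.\label{MatDef}
\end{gather}
Let $\psi=(\psi^1,\psi^2)$ be two Killing coordinates, and let $\Sigma$ be any $p$--dimensional Einstein space with $\mathrm{Ric}=(p-1)g^2(\det\bM)\,d\Sigma^2$. In Appendix \ref{AppOne} we prove that the equations of (\ref{Smass}) are solved by
\begin{align}\label{SolM}
ds^2&=\frac{\rho}{g^2}\Big[\frac{dr^2}{P}-\frac{dz^2}{Q}\Big]+d\psi^T\bG\,d\psi+L^2d\Sigma^2,\\
A_I&=k_I\Big[\frac{h}{H_I}(\bQ\,d\psi)_I-\ell z^{1-p}d\psi^I\Big],\qquad C=\beta L^pb\;\mathrm{vol}(\Sigma),\nonumber
\end{align}
where $k_1^2=q_1(q_2-q_1)$, $k_2^2=q_2(q_1-q_2)$, and $\beta=-q_2k_1/k_2$. These constants obey
\begin{equation}\label{kb}
\beta^2=-q_1q_2,\qquad \beta k_2=-q_2k_1,\qquad \beta k_1=q_1k_2,\qquad k_1k_2=\beta(q_2-q_1).
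\end{equation}
The proof is algebraic, so coordinates and parameters may be complex. For $d=4$ the NUT parameter $\ell$ was introduced in \cite{Chow4}.

To recover the real solution (\ref{Sol1}), we set $\ell=0$, $z=ia\cos\theta$, $d\Sigma^2=d\Omega_p^2/a^2$, and
\begin{gather}
s=\sqrt{s_1^2-s_2^2},\quad q_I=2ms_I^2,\quad k_1=-2ims_1s,\quad k_2=-2ms_2s,\quad \beta=-2ims_1s_2,\label{RealK}\\
\bM=\bO\begin{pmatrix}g^{-2}&0\\0&a^2\end{pmatrix}\bO^T,\quad
d\psi=\frac{\bO}{\sqrt\Xi}\begin{pmatrix}ig^2dt\\ d\phi/a\end{pmatrix},\quad
\bO=\frac1{s\sqrt\Xi}\begin{pmatrix}c_1\hat c_2&-ic_2\hat c_1\\ ic_2\hat c_1&c_1\hat c_2\end{pmatrix}.\nonumber
\end{gather}
The matrix $\bO$ is orthogonal since $c_1^2\hat c_2^2-c_2^2\hat c_1^2=s^2\Xi$. One finds $g^2P=\Delta_r$, $g^2Q=a^2\sin^2\theta\,\Delta_\theta$, and $\bQ\,d\psi=(iK_1,-K_2)/s$. Then the identity
\begin{equation}
\bG=(\bM+r^2)(\bM+z^2)-\bQ(1-\bH^{-1})\bQ,
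\end{equation}
which holds for $\ell=0$, turns (\ref{SolM}) into (\ref{Sol1}).

\subsection{Uniqueness of the action}

In \cite{DL} the static ansatz was used to determine the scalar potential. The rotating ansatz determines the new terms in the same sense.

Replace $g^2U$ in (\ref{S0}) by an arbitrary smooth function $\mathcal U(H_1,H_2,|C|^2)$, multiply the Chern--Simons term by a constant $\kappa$, and suppose that (\ref{Sol1}) is still a solution. Subtracting the Maxwell equations of (\ref{Smass}) gives $(\kappa-1)F_2\wedge dC=0$, so $\kappa=1$. Since $C$ has no radial leg, the difference between the two variations with respect to $G^{rr}$ comes only from $\sqrt{-G}$. This forces
\begin{equation}
\mathcal U=g^2U-(d-5)g^2|C|^2
\end{equation}
at all field values taken by the solutions. We have $|C|^2=(H_1-1)(H_2-1)a^2\cos^2\theta/r^2$, so these values fill the region $H_I>1$, $|C|^2>0$.

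It is natural to ask whether further Chern--Simons couplings could replace the mass term. Take $d\ge8$ and add to $S_0$ any terms that contain neither the metric nor the scalars, possibly with new fields. Keep the metric, vectors and scalars of (\ref{Sol1}), and allow any $SO(p+1)$--invariant $dC$. Its degree is $p+1\ge5$, so it must contain $\mathrm{vol}(S^p)$ as a factor. Such a form drops out of the sphere components of the Einstein's equations (\ref{Ein}). By (\ref{SphereEq}), these components then fail by $(d-5)g^2q_1q_2b^2$, which is nonzero when $gmas_1s_2\ne0$. Therefore no topological completion of $S_0$ supports these geometries.

\subsection{Horizon and causal structure}
\label{SecHor}

Let $m>0$ and $a^2g^2<1$, and suppose that the largest zero $r_+$ of $\Delta_r$ is positive and simple. By (\ref{Dr}), this holds for any fixed $(a,q_1,q_2)$ once $m$ is large enough. Then (\ref{Sol1}) is a regular asymptotically AdS black hole with a spherical horizon:
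\begin{enumerate}[(a)]
\item For $r>r_+$ the metric differs from the AdS metric ($m=0$) by a quadratic form in $dr$, $dt$ and $\sin^2\theta\,d\phi$ with smooth coefficients. The forms $\sin^2\theta\,d\phi$ and $\cos^{p+1}\theta\,\mathrm{vol}(S^p)$ are smooth on $S^{d-2}$, and $H_I\ge1$. Also $\sqrt{-G}\,e^{-2\Phi}$ does not depend on $m$. Thus all fields are smooth and the metric is nondegenerate, including on the axes.

\item The inverse of $\bG$ in (\ref{MatDef}) gives
\begin{equation}
\rho\,G^{tt}=-\frac{R_1R_2}{\Delta_r}+\frac{a^2\sin^2\theta}{\Delta_\theta},\qquad
\rho\,G^{t\phi}=-\frac{2mar^{5-d}c_1c_2\hat c_1\hat c_2}{\Delta_r}.
\end{equation}
Since $\sin^2\theta\le\Delta_\theta$ and $R_1R_2-a^2\Delta_r\ge\Xi[R_1R_2-a^2(r^2+a^2)]>0$, we have $G^{tt}<0$ for $r>r_+$. So $t$ is a time function, and the exterior has no closed causal curves.

\item The terms of $\rho\,G^{MN}\p_M\p_N$ that contain $\Delta_r$ are $\Delta_r\p_r^2-g^2\ad\bP/\Delta_r$, where $\ad\bP=P\bP^{-1}$. At $r_+$ this matrix has rank one: $g^2\ad\bP=\xi\xi^T$ with a constant vector $\xi=\sqrt{R_1R_2}(\p_t+\Omega\p_\phi)$, and $\bP\xi=0$. Shifting the Killing coordinates by $\xi\int dr/\Delta_r$ turns these terms into
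\[
\Delta_r\p_r^2+2\xi\,\p_r+(\xi\xi^T-g^2\ad\bP)/\Delta_r ,
\]
which is analytic at $r_+$. The determinant and $C$ do not change. The field strengths (\ref{FI}) change by terms proportional to $\bP\xi/\Delta_r$, which are analytic as well.
\end{enumerate}
The same expression shows that $\xi$ has surface gravity $\Delta_r'(r_+)/2$. We multiply the action by $1/16\pi$ and denote the volume of the unit $S^{d-2}$ by $\mathcal A$. The horizon data at $r=r_+$ and the Komar and Gauss integrals at infinity then give
\begin{gather}
T=\frac{\Delta_r'}{4\pi\sqrt{R_1R_2}},\qquad S_{BH}=\frac{\mathcal A\,r_+^{d-4}\sqrt{R_1R_2}}{4\Xi},\qquad
\Omega=\frac{2mar_+^{5-d}c_1c_2\hat c_1\hat c_2}{R_1R_2},\nonumber\\
\mathcal J=\frac{\mathcal A\,ma\,c_1c_2\hat c_1\hat c_2}{4\pi\Xi^2},\qquad
\mathcal Q_1=\frac{(d-3)\mathcal A\,ms_1c_1\hat c_2}{8\pi\Xi},\qquad \mathcal Q_2=\mathcal Q_1\big|_{1\leftrightarrow2}.
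\end{gather}
These extend the expressions found in \cite{Chow4,Chow} for $d\le7$.

\section{Black holes with equal rotations in odd dimensions}
\label{SecEq}

Let $d=2N+3$ with $N\ge2$. We write the unit sphere $S^{2N+1}$ as $\omega^2+ds^2_{CP^N}$, where $d\omega=2J$ and $J$ is the K\"ahler form. In seven dimensions, the black holes with equal rotations \cite{CCLP} rely on the topological mass term $gC\wedge dC$, which has the wrong degree for $d>7$. Following the strategy of \cite{DL2}, we imitate this term using auxiliary fields, which we take to be two one--forms $(B,\bar B)$:
\begin{equation}\label{Stop}
S=S_0+g\int\Big[C\wedge dB\wedge d\bar B-\lambda\,B\wedge dB\wedge(d\bar B)^N\Big],\qquad \lambda=\frac1{2^{N-1}N!}.
\end{equation}
We use the radial coordinate $u=r^2$ and the orientation $du\wedge dt\wedge\omega\wedge J^N$. \emph{For every $N\ge2$, all equations of motion of (\ref{Stop}) are solved by}
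\begin{align}\label{Sol2}
ds^2&=-(1+g^2u)dt^2+\frac{du^2}{4\Delta}+u\big(\omega^2+ds^2_{CP^N}\big)
+\frac{2mh}{s_1^2-s_2^2}\Big[\frac{s_1^2K_1^2}{H_1}-\frac{s_2^2K_2^2}{H_2}\Big],\nonumber\\
H_I&=1+2ms_I^2h,\qquad A_I=\frac{2ms_Ih}{H_I}K_I,\\
C&=\frac{2ms_1s_2}{u}\,\frac{n\wedge J^{N-1}}{(N-1)!},\qquad B=2ms_1s_2h\,n,\qquad \bar B=u(\omega+g\,dt).\nonumber
\end{align}
As before $c_I=\sqrt{1+s_I^2}$, but now
\begin{gather}
h=u^{-N},\qquad n=a(\omega+g\,dt),\qquad K_1=c_1dt-c_2n,\qquad K_2=c_2dt-c_1n,\nonumber\\
\Delta=u+g^2u^2H_1H_2-2mh\big[(1-2agc_1c_2)u-a^2\big].\label{Del2}
\end{gather}
The proof is given in Appendix \ref{AppEq}. It works in all dimensions because the one--form $n$ is null in the boundary metric $\omega^2-g^2dt^2+ds^2_{CP^N}$.

For $a=0$ the metric, scalars and gauge fields are again those of the static solution \cite{Chow,DL}. For $g=0$ the auxiliary fields decouple, and one finds the Cveti\v c--Youm geometry \cite{CY} with equal rotations. For $s_I=0$ the metric is Kerr--AdS \cite{GLPP} with the rotation parameter $a/(1-ag)$. For $N=2$ the solution has $B\wedge d\bar B=2C$, so the equation for $C$ acquires the term $2g\,dC$ of the seven--dimensional gauged supergravity studied in \cite{CCLP}.

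To discuss regularity, we note that the $(dt,\omega)$ block of the metric has the determinant $-\Delta/(H_1H_2)$, and
\begin{equation}
G_{\omega\omega}=u+\frac{2ma^2h(1-2ms_1^2s_2^2h)}{H_1H_2}.
\end{equation}
Fix $ag<1/2$ and $q_I=2ms_I^2$, and take $m$ large. Then the largest zero $u_+$ of $\Delta$ is simple, and $u_+^N>2ms_1^2s_2^2$. It follows that $G_{\omega\omega}>0$ for $u\ge u_+$, so $t$ is a time function outside the horizon. The shift of Killing coordinates used in section \ref{SecHor} extends the metric through $u_+$. It changes all potentials by closed forms, so the field strengths stay smooth. The entropy and temperature are
\begin{equation}
S_{BH}=\frac{\mathcal A}{4}u^N\sqrt{H_1H_2G_{\omega\omega}}\,\Big|_{u_+},\qquad
T=\frac{d\Delta/du}{2\pi\sqrt{H_1H_2G_{\omega\omega}}}\Big|_{u_+}.
\end{equation}
The auxiliary fields are smooth on the whole sphere, unlike those of \cite{DL2}. The field $\bar B$ grows at infinity, but it carries no stress--energy.

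\section{Discussion}

We have added rotation to the two--charge AdS black holes of \cite{Chow,DL} with no upper bound on the dimension. For one rotation, the action (\ref{Smass}) has no auxiliary fields, and the ansatz determines it. Three features of different supergravities, the axion potential in $d=4$, the massless third vector in $d=5$, and the massive two--form in $d=6$, turn out to be cases of one mass formula. For equal rotations in odd dimensions we found the geometries (\ref{Sol2}).

The two families solve different completions of (\ref{S0}), and we make no claim that the second completion is unique. We have not found an action that admits closed--form solutions with two charges and arbitrary rotations for $d\ge8$. This remains open, as does the rotating problem for the general couplings of \cite{DL}.

\appendix
\section{Field equations and matrix notation}
\label{AppEOM}

In the appendices we set $g=1$ by a constant rescaling. We write $|X|^2_{MN}=\iota_MX\cdot\iota_NX$ and $\Box=e^{2\Phi}\nabla_M(e^{-2\Phi}\nabla^M\,\cdot\,)$. We put $\mu=p-1$ for the action (\ref{Smass}) and $\mu=0$ for (\ref{Stop}). Combining the variations with respect to the metric and $\Phi$, one finds
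\begin{align}\label{Ein}
R_{MN}+2\nabla_M\nabla_N\Phi={}&\p_M\sigma\p_N\sigma+\frac12\sum Z_I|F_I|^2_{MN}
+\frac{|dC|^2_{MN}-G_{MN}|dC|^2}{2H_1H_2}\nonumber\\
&+\mu|C|^2_{MN}+\Lambda G_{MN},\\
\Lambda\equiv{}&\tfrac14\p_\Phi U=(p-1)H_1H_2-(p+1)(H_1+H_2).\nonumber
\end{align}
After $R$ is eliminated using the trace of (\ref{Ein}), the two scalar equations become
\begin{equation}\label{Scal}
\Box\ln H_1=Z_1|F_1|^2-\frac{|dC|^2}{H_1H_2}+(p+1)(H_1-1)\big[(p-1)H_2-p-1\big]+(p-1)\mu|C|^2
\end{equation}
and its image under $1\leftrightarrow2$. Let $\mathcal E_{MN}$ be the difference between the two sides of (\ref{Ein}). Once (\ref{Scal}) holds, $\mathcal E_{MN}$ is also the residual of the Einstein frame equations in Ricci form. If the equations for all forms hold as well, the Bianchi identity gives, in the Einstein frame,
\begin{equation}\label{Bianchi}
\nabla_M\big(\mathcal E^M{}_N-\tfrac12\delta^M_N\,\mathcal E^K{}_K\big)=0 .
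\end{equation}

For a $2\times2$ matrix, a tilde denotes the adjugate, $\ad{\mathbf X}=\tr\mathbf X-\mathbf X$. This operation is linear, and $\ad{\mathbf X}\mathbf X=\det\mathbf X$. The unit column vectors are $e_I$, and $x\times y=x^T\epsilon y=x_1y_2-x_2y_1$. Both solutions have $\bH=1+\bq h$, and we define
\begin{equation}\label{vW}
\bv=\mathrm{diag}(v_I)=\bq\bH^{-1},\qquad
\bW=\mathrm{diag}(W_I)=\mathrm{diag}\Big(\frac{Z_Ik_I^2}{H_I^3}\Big)=v_1v_2-\bv^2 .
\end{equation}
The last equality follows from $v_1-v_2=(q_1-q_2)/(H_1H_2)$. Note that $\p_h\bv=-\bv^2$ and $\tr\bW=-(v_1-v_2)^2$.

\section{Equations of motion for one rotation}
\label{AppOne}

Here we verify (\ref{SolM}). We first collect some identities, and then treat the scalars, the vectors, the $p$--form, and the Einstein's equations.

Let $D_r=\p_r+p/r$ and $D_z=\p_z+p/z$, and let subscripts $(r,z)$ on functions denote derivatives. Differentiating (\ref{MatDef}), one finds
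\begin{gather}
rh_r+zh_z=-(p+1)h,\qquad zh_r+rh_z=(1-p)b,\qquad \rho h_{rz}=2zh_r-2rh_z,\nonumber\\
D_rh_r=D_zh_z=w\equiv-\frac2\rho(rh_r-zh_z),\qquad D_rb=-h_z,\qquad D_zb=-h_r .\label{hId}
\end{gather}
The matrix $\bP$ depends only on $r$, the matrix $\bQ$ only on $z$, and $\bP-\bQ=\rho\bH$. This gives
\begin{gather}
\bP'=2r\bH+\rho h_r\bq,\qquad \bQ'=2z\bH-\rho h_z\bq,\qquad D_r\bP'=2(p+1),\nonumber\\
\Gamma\equiv\frac{P-Q}{\rho}=\tr(\bH\ad\bP)-\rho H_1H_2=\tr(\bH\ad\bQ)+\rho H_1H_2,\label{PId}\\
\bG^{-1}\bQ=\bP^{-1}\bH,\qquad \bQ\bG^{-1}\bQ=\bH-\rho\bH\bP^{-1}\bH,\qquad
\bG^{-1}\p_r\bG=\bP^{-1}(2r\bH-h_r\bv\bQ).\nonumber
\end{gather}
These relations are preserved by the exchange $(r,\bP)\leftrightarrow(z,\bQ)$, which reverses the sign of $\rho$ and keeps $(h,b,w,\Gamma,\bG)$ fixed. We denote it by $r\leftrightarrow z$. The measure is $\sqrt{-G}e^{-2\Phi}=\rho L^p$ times that of $\Sigma$, so $\rho\,\Box f=D_r(Pf_r)-D_z(Qf_z)$. The field strengths are
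\begin{align}\label{FI}
F_I&=\frac{k_I}{H_I^2}\big[h_r\,dr\wedge(\bQ\,d\psi)_I+h_z\,dz\wedge(\bP\,d\psi)_I\big],\\
dC&=-\beta L^p(h_zdr+h_rdz)\wedge\mathrm{vol}(\Sigma).\nonumber
\end{align}

\bigskip\noindent{\bf Equations for the scalars}

Define $y_I=P_{II}h_r^2+Q_{II}h_z^2$ and $\mathcal N=(Ph_z^2-Qh_r^2)/\rho$. Then
\begin{equation}
Z_1|F_1|^2=W_1\big[(\p h)^2-H_1y_2\big],\qquad |dC|^2=-q_1q_2\,\mathcal N,\qquad |C|^2=-q_1q_2b^2 .
\end{equation}
The first two relations in (\ref{hId}) imply $\rho(h_r^2-h_z^2)=(p+1)^2h^2-(p-1)^2b^2$, so
\begin{equation}
\mathcal N+(\p h)^2=\Gamma(h_r^2+h_z^2)=H_1y_2+H_2y_1-H_1H_2\big[(p+1)^2h^2-(p-1)^2b^2\big].
\end{equation}
We substitute this and $\Box\ln H_1=v_1\Box h-v_1^2(\p h)^2$ into (\ref{Scal}). The $(\p h)^2$ terms cancel by (\ref{vW}), and the $b^2$ terms cancel since $\mu=p-1$. Both scalar equations reduce to
\begin{equation}\label{boxh}
\Box h=q_1y_2+q_2y_1-2(p+1)hH_1H_2 .
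\end{equation}
To check this relation, we use (\ref{PId}) to write
\begin{equation}\label{Pprime}
P'=2r(\Gamma+\rho H_1H_2)+\rho h_r\tr(\bq\ad\bP),\qquad
Q'=2z(\Gamma-\rho H_1H_2)-\rho h_z\tr(\bq\ad\bQ).
\end{equation}
In $\rho\,\Box h=\rho\Gamma w+P'h_r-Q'h_z$ the terms with $\Gamma$ cancel, and the rest gives (\ref{boxh}).

\bigskip\noindent{\bf Equations for the vectors}

We write $C=\alpha\,\mathrm{vol}(\Sigma)$ and treat $A_I$ as the column of its $d\psi$ components. Every term in the Maxwell equations has the form $dr\wedge dz\wedge d\psi^J\wedge\mathrm{vol}(\Sigma)$, and every term in the equation for $C$ is proportional to $dr\wedge dz\wedge d\psi^1\wedge d\psi^2$. So all these equations follow from the reduced Lagrangian
\begin{equation}\label{Lred1}
-\rho L^p\Big[\frac12\sum Z_I|F_I|^2+\frac{|dC|^2}{2H_1H_2}+\mu|C|^2\Big]
+\alpha\,(\p_rA_1\times\p_zA_2-\p_zA_1\times\p_rA_2).
\end{equation}
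The sign of the last term is our choice of orientation. Variation of $A_1$ gives
\begin{equation}
k_1\Big[D_r\frac{h_r\ad\bP}{H_2}-D_z\frac{h_z\ad\bQ}{H_2}\Big]e_1
=\frac{\beta k_2}{H_2^2}\,\epsilon\,(h_r^2\bQ-h_z^2\bP)e_2
=\frac{\beta k_2}{H_2^2}(h_r^2\ad\bQ-h_z^2\ad\bP)e_1 .
\end{equation}
On the left, the terms proportional to $\ad\bH$ cancel by the definition of $w$. Using $\rho\ad\bq e_1=v_2(\ad\bP-\ad\bQ)e_1$, we are left with
\[
\frac{k_1}{H_2}\Big[\rho(h_r^2+h_z^2)\ad\bq-v_2(h_r^2\ad\bP-h_z^2\ad\bQ)\Big]e_1
=-\frac{k_1q_2}{H_2^2}(h_r^2\ad\bQ-h_z^2\ad\bP)e_1 .
\]
The equation holds since $\beta k_2=-q_2k_1$. Exchanging the labels $1$ and $2$ reverses the sign of $\epsilon$, so the equation for $A_2$ holds since $\beta k_1=q_1k_2$.

\bigskip\noindent{\bf Equation for the $p$--form}

Let $\Gamma_-=H_1P_{22}-H_2P_{11}$, so that $Q_{11}P_{22}-P_{11}Q_{22}=-\rho\Gamma_-$. Varying $\alpha$ and dividing by $-\beta$, we find, with the help of (\ref{kb}),
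\begin{equation}
\p_r\frac{Ph_z}{H_1H_2}-\p_z\frac{Qh_r}{H_1H_2}+2\mu\rho b=\frac{\rho h_rh_z(v_1-v_2)\Gamma_-}{H_1H_2}.
\end{equation}
By (\ref{hId}) and (\ref{Pprime}), the first two terms add up to
\[
2\rho(rh_z+zh_r)+\frac{\rho h_rh_z}{H_1H_2}\Big[\tr\big(\bq(\ad\bP+\ad\bQ)\big)-(v_1+v_2)\Gamma\Big].
\]
The first piece is $-2(p-1)\rho b$, and it cancels the mass term. The diagonal entries of $\bH(\ad\bP+\ad\bQ)$ are $\Gamma\pm\Gamma_-$, so the bracket equals $(v_1-v_2)\Gamma_-$, as required.

\bigskip\noindent{\bf Einstein's equations}

Both sides of (\ref{Ein}) are block diagonal, with blocks along $\Sigma$, $\psi$, and $(r,z)$.
\begin{enumerate}[1.]
\item Along $\Sigma$ the left hand side is $(p-1)\det\bM/L^2-\Box\ln L$ times the metric, and
\[
\rho\,\Box\ln L=r^{-2}(r\p_r+p-1)P-(r\leftrightarrow z).
\]
Expanding the determinant, we get
\[
\frac{(r\p_r+p-1)P}{r^2}=(p+3)r^2+(p+1)\tr\bM+2(q_1+q_2)r^{1-p}+(p-1)\Big[\frac{\det\bM}{r^2}-\frac{q_1q_2}{r^{2p}}\Big].
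\]
Since $r^{-2p}-\ell^2z^{-2p}=\rho(h^2-b^2)$, this leads to
\begin{equation}\label{SphereEq}
\frac{(p-1)\det\bM}{L^2}-\Box\ln L=\Lambda-(p-1)q_1q_2b^2=\Lambda+\mu|C|^2 .
\end{equation}
This is the required equation, because the two terms with $dC$ in (\ref{Ein}) cancel along $\Sigma$.

\item Along $\psi$, with one index raised, the left hand side of (\ref{Ein}) is $-\frac12e^{2\Phi}\nabla(e^{-2\Phi}\bG^{-1}\nabla\bG)$. Multiplying the equation by $2\rho$, we have to show that
\begin{equation}\label{TorEq}
\bT-(r\leftrightarrow z)=\rho\,(v_1v_2\mathcal N+2\Lambda),\quad
\bT\equiv D_r\big[\ad\bP(h_r\bv\bQ-2r\bH)\big]-h_r^2\ad\bP\bW\bQ .
\end{equation}
The matrix $\bY=\ad\bH\bv\bQ-\ad\bQ\bq$ is invariant under $r\leftrightarrow z$, and $\ad\bP\bv\bQ-\ad\bQ\bv\bP=\rho\bY$. Using (\ref{PId}) and $\rho\ad\bq\bv=v_1v_2(\ad\bP-\ad\bQ)$, we find
\[
\bT=w\ad\bP\bv\bQ+2rh_r\big[\bY-\rho\,\tr(\bq\ad\bH)\big]-4r^2H_1H_2-2(p+1)\ad\bP\bH-v_1v_2Qh_r^2 .
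\]
In (\ref{TorEq}) the coefficient of $\bY$ is $\rho w+2rh_r-2zh_z=0$, and the last term of $\bT$ produces $\rho v_1v_2\mathcal N$. What remains is
\[
2\rho\big[(p+1)h\,\tr(\bq\ad\bH)-(p+3)H_1H_2\big]=2\rho\Lambda,
\]
where we used $h\,\tr(\bq\ad\bH)=2H_1H_2-H_1-H_2$.

\item Let $f=\ln(\sqrt{PQ}\,L^p)$, and let $(i,j)$ run over $(r,z)$. Up to terms proportional to the two--dimensional metric, $-\mathcal E_{ij}$ is equal to
\begin{align*}
\mathcal R_{ij}&=\nabla_i\nabla_jf+p\,\p_i\ln L\,\p_j\ln L+\mathcal T_{ij},\\
\mathcal T_{ij}&=\frac14\tr(\bG^{-1}\p_i\bG\,\bG^{-1}\p_j\bG)+\frac{(v_1-v_2)^2}{4}h_ih_j
+\frac12\sum Z_I|F_I|^2_{ij}+\frac{|dC|^2_{ij}}{2H_1H_2}.
\end{align*}
The traceless equations are $\mathcal R_{rz}=0$ and $P\mathcal R_{rr}+Q\mathcal R_{zz}=0$. For the first one, (\ref{PId}) gives
\[
\mathcal T_{rz}=\frac1{2\rho}\Big[\frac{rQ'}{Q}-\frac{zP'}{P}\Big]
+h_rh_z\Big[\frac{\tr\bv^2+(v_1-v_2)^2}{4}+\frac{\tr\bW-v_1v_2}{2}\Big].
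\]
The second bracket vanishes. The first term cancels the remaining part of $\mathcal R_{rz}$, which is $(zf_r-rf_z)/\rho+p/(rz)$.

\item For the second traceless equation, we note that $\bG^{-1}\p_r\bG$ is conjugate to $\bP'\bP^{-1}-h_r\bv$. This gives
\[
P\mathcal T_{rr}=\frac{P'^2}{4P}-\frac{\det(\bP')}{2}-rh_r\tr(\bq\ad\bP)-\frac{\rho}{2}v_1v_2\mathcal N-\frac{\rho^2}{2}q_1q_2h_r^2 .
\]
The terms with $f$ and $L$ contribute to $P\mathcal R_{rr}+Q\mathcal R_{zz}$ the expression
\[
\frac{D_rP'}{2}-\frac{P'^2}{4P}-\frac{rP'+2pP}{\rho}+(r\leftrightarrow z).
\]
Here $D_rP'=2\det(\bP')+2(p+1)\tr\bP$. Substituting $\bP'$ from (\ref{PId}) and $P'$ from (\ref{Pprime}), we obtain
\begin{align*}
P\mathcal R_{rr}+Q\mathcal R_{zz}
={}&\Big[(p+1)\tr\bP-\frac{2(r^2\Gamma+pP)}{\rho}-rh_r\tr\big(\bq(\ad\bP+\ad\bQ)\big)\\
&\qquad-\frac\rho2v_1v_2\mathcal N\Big]+(r\leftrightarrow z)\\
={}&(p+1)\Big[\tr\big(\bH(\ad\bP+\ad\bQ)\big)-2\Gamma\Big]=0 .
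\end{align*}

\item The only possible residual is now $\mathcal E^i{}_j=\varepsilon\,\delta^i_j$ in the $(r,z)$ plane. The Einstein frame volume density of the other $d-2$ directions is $e^f$, so (\ref{Bianchi}) reads $\varepsilon\,\p_if=0$. Since $f$ is analytic and not constant, $\varepsilon=0$.
\end{enumerate}
This completes the proof that (\ref{SolM}), and therefore (\ref{Sol1}), solves all equations of (\ref{Smass}).

\section{Equations of motion for equal rotations}
\label{AppEq}

Here we verify (\ref{Sol2}), which has $p=2N-1$ and $\mu=0$. By continuity we may assume $a\neq0$ and $s_1>s_2>0$. We use the constants (\ref{RealK}) and the basis $\vartheta=(iK_1,-K_2)/s$, which satisfies
\[
\vartheta^T\vartheta=n^2-dt^2,\qquad \vartheta^1\wedge\vartheta^2=ia\,dt\wedge\omega .
\]
In this basis the one--forms $n$ and $dt$ have components $n=(-ic_2,c_1)/s$ and $\tau=(-ic_1,c_2)/s$, and
\begin{equation}
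n\cdot n=-\tau\cdot\tau=1,\qquad n\cdot\tau=0,\qquad \epsilon n=i\tau,\qquad d\vartheta^I=2an_IJ .
\end{equation}
The potentials are $A_I=k_Ih\,\vartheta^I/H_I$ and $C=(\gamma\cdot\vartheta)\wedge J^{N-1}/(N-1)!$ with $\gamma=i\beta n/u$. The $\vartheta$ block of the metric is
\begin{equation}
\bG=\bL+\bH^{-1},\quad \bL=\bE-\bPi,\quad \bPi=nn^T,\quad \bE=\frac{u}{a^2}\big[\bPi-a(n\tau^T+\tau n^T)\big],
\end{equation}
where $\bE$ represents $u(\omega^2-dt^2)$. We will use the relations
\begin{equation}\label{Null}
\ad\bPi=1-\bPi,\qquad \ad\bL n=\frac ua\tau,\qquad n\cdot\ad\bL n=0,\qquad \det\bL=\det\bE=\frac{u^2}{a^2}.
\end{equation}
Since $q_n\equiv n\cdot\bq n=-2m$ and $n\cdot\bq\tau=-2mc_1c_2$, the function (\ref{Del2}) can be written as
\begin{equation}
\Delta=a^2H_1H_2\det\bG=a^2\big[1+\tr(\bH\bL)\big]+u^2H_1H_2 .
\end{equation}
We also define
\begin{equation}
\bK=\frac{\Delta}{a^2}\bG^{-1}=H_1H_2\ad\bL+\bH,\qquad H_n=n\cdot\bH n=n\cdot\bK n .
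\end{equation}
A prime now denotes $d/du$. The measure is $u^N/2$, so $\Box f=4u^{-N}(u^N\Delta f')'$. When $u$ and $h$ are treated as independent variables, $uf'=(u\p_u-Nh\p_h)f$.

\bigskip\noindent{\bf Equations for the scalars}

After division by $4Nv_1h/u^2$, the left hand side of (\ref{Scal}) becomes
\[
Nh(\p_h\Delta-v_1\Delta)-a^2hq_n-u^2H_1H_2,
\]
where $\p_h\Delta-v_1\Delta=a^2[(v_2-v_1)H_2L_{22}-v_1]+u^2H_1q_2$. The three terms on the right become
\[
a^2h(v_2-v_1)\big[N(H_2L_{22}+1)+n_1^2H_1\big]-a^2hv_2(H_n+N)+u^2H_1(Nq_2h-H_2).
\]
The terms proportional to $N$ agree. The others agree because $(v_2-v_1)n_1^2H_1-v_2H_n=-q_n$. The equation for $H_2$ follows by exchanging the labels.

\bigskip\noindent{\bf Equations for the forms}

Variations of $B$ and $\bar B$ require the forms
\[
C\wedge d\bar B-2\lambda B\wedge(d\bar B)^N,\qquad C\wedge dB-N\lambda B\wedge dB\wedge(d\bar B)^{N-1}
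\]
to be closed. All three potentials contain the factor $n$, so derivatives of their radial profiles drop out. The first form is then a constant multiple of $n\wedge J^N$, which is closed, and the second one vanishes for the value of $\lambda$ in (\ref{Stop}).

The Maxwell equations have components only along $du\wedge\vartheta^I\wedge J^N$. They follow, together with the $du\wedge\vartheta^I\wedge J$ components of the equation for $C$, from the reduced Lagrangian
\begin{gather*}
-u^N\sum Z_I\langle A_I\rangle-\frac{Nu^{2-N}}{H_1H_2}\langle\gamma\rangle+2iN\,\zeta\times\gamma,\qquad
\langle x\rangle\equiv x'\cdot\bK x'+\frac{N(n\cdot x)^2}{u^2},\\
\zeta=(n\cdot A_2)A_1'+(n\cdot A_1)A_2'+\frac{i\beta}{a}(u^{1-N})'\,n .
\end{gather*}
The last term in $\zeta$ comes from $dB\wedge d\bar B$. Using the identity $(x\times y)n=(n\cdot x)\epsilon y-(n\cdot y)\epsilon x$, we write the equation for $A_1$ as
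\begin{equation}
(u^NZ_1\bK A_1')'-Nu^{N-2}Z_1\bPi A_1=iN\epsilon\big[(n\cdot\gamma)A_2'+(n\cdot A_2)\gamma'\big].
\end{equation}
Here $u^NZ_1\bK A_1'=-Nk_1(\ad\bL+H_2^{-1})e_1/u$ and $n_2\epsilon n=\ad\bPi e_1$. The two sides are therefore equal to $-q_2k_1$ and $\beta k_2$ times the same vector $Nh(\ad\bPi+N/H_2)e_1/(u^2H_2)$, and they agree by (\ref{kb}). The equation for $A_2$ reduces in the same way to $\beta k_1=q_1k_2$.

Variation of $\gamma$ gives
\begin{equation}
\Big[\frac{u^{2-N}\bK\gamma'}{H_1H_2}\Big]'-\frac{Nh\,\bPi\gamma}{H_1H_2}=i\epsilon\zeta .
\end{equation}
By (\ref{Null}) and (\ref{kb}), each side is equal to
\[
i\beta\Big[\frac{(N-1)h}{a}\,\tau+\frac{N(q_1-q_2)h^2}{uH_1H_2}\Big(\frac{n_1e_1}{H_2}-\frac{n_2e_2}{H_1}\Big)\Big].
\]
The equation for $C$ has one more component, along $J\wedge J$. The full residual is a closed four--form, so this component is a constant. The contributions to it from $d(e^{2\Phi}\star dC)$, $F_1\wedge F_2$ and $dB\wedge d\bar B$ are all $O(u^{1-N})$ at large $u$, so the constant vanishes for $N\ge2$.

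\bigskip\noindent{\bf Einstein's equations}

Both sides of (\ref{Ein}) are block diagonal, with blocks along $CP^N$, $\vartheta$, and $u$.
\begin{enumerate}[1.]
\item The equation along $CP^N$ is
\[
\frac{2(N+1)}{u}-\frac12\Box\ln u-\frac{2a^2}{u^2}\,n\cdot\bG n
=\frac{2a^2h^2}{u^2}\Big[\sum W_IH_In_I^2-v_1v_2H_n\Big]+\Lambda .
\]
We have $\frac12\Box\ln u=2a^2q_nh/u^2+2N/u-\Lambda$ and $n\cdot\bG n=u/a^2-h\sum v_In_I^2$. Since $q_I-v_I=hq_Iv_I$, both sides are equal to $\Lambda-(2a^2h^2/u^2)\sum q_Iv_In_I^2$.

\item Raising one index in the $\vartheta$ block and multiplying by $u^2/(2a^2)$, we get
\begin{align*}
&-\big[u\p_u-1+N(1-h\p_h)\big]\big[\bK(\bE+Nh\bv\bH^{-1})\big]+N\bPi\bG\\
&\qquad=N^2h^2\bK\bW\bH^{-1}+Nv_1v_2h^2(\bK\bPi-H_n-N)\\
&\qquad\quad-\big[H_1H_2+N(1-q_1q_2h^2)\big]\det\bE .
\end{align*}
This holds separately for each power of $N$. At order $N^0$ both sides are $-H_1H_2\det\bE$. At order $N^2$ the equation reads $\p_h(\bK\bv\bH^{-1})=\bK\bW\bH^{-1}-v_1v_2$, which follows from $\bK\bH^{-1}=\ad\bL\ad\bH+1$ and (\ref{vW}). At order $N$ we use $\ad\bL\bE=\det\bE+\ad\bL\bPi$ and $\bH\bPi-H_n=-\ad\bPi\ad\bH$ to write the difference of the two sides as
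\[
-(\ad\bL\bPi+\ad\bPi\bL)+h\ad\bPi\big[\bv-\ad\bH\bv+hv_1v_2\ad\bH\big].
\]
The first term is $-n\cdot\ad\bL n=0$, and the diagonal matrix in the bracket vanishes entry by entry.

\item The only possible residual is now $\mathcal E^u{}_u=\varepsilon$. Then (\ref{Bianchi}) implies that $\varepsilon\mathcal V^2$ is constant, where $\mathcal V$ is the Einstein frame volume density of a surface of fixed $u$. On the regular horizons of section \ref{SecEq}, $\varepsilon$ is finite while $\mathcal V^2\propto\Delta$ vanishes, so the constant is zero. Such horizons exist for an open set of parameters, and $\varepsilon=0$ for all parameters by analyticity.
\end{enumerate}
This completes the proof that (\ref{Sol2}) solves all equations of (\ref{Stop}).

\begin{thebibliography}{99}
\bibitem{HHT} S.~W.~Hawking, C.~J.~Hunter and M.~Taylor, ``Rotation and the AdS/CFT correspondence,'' Phys. Rev. D \textbf{59}, 064005 (1999), arXiv:hep-th/9811056.
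\bibitem{GLPP} G.~W.~Gibbons, H.~Lu, D.~N.~Page and C.~N.~Pope, ``Rotating black holes in higher dimensions with a cosmological constant,'' Phys. Rev. Lett. \textbf{93}, 171102 (2004), arXiv:hep-th/0409155.
\bibitem{HS} G.~T.~Horowitz and A.~Sen, ``Rotating black holes which saturate a Bogomol'nyi bound,'' Phys. Rev. D \textbf{53}, 808 (1996), arXiv:hep-th/9509108.
\bibitem{CY} M.~Cveti\v c and D.~Youm, ``Near-BPS-saturated rotating electrically charged black holes as string states,'' Nucl. Phys. B \textbf{477}, 449 (1996), arXiv:hep-th/9605051.
\bibitem{Chow} D.~D.~K.~Chow, ``Single-rotation two-charge black holes in gauged supergravity,'' arXiv:1108.5139.
\bibitem{Lu} H.~Lu, ``Charged dilatonic AdS black holes and magnetic AdS$_{D-2}\times R^2$ vacua,'' JHEP \textbf{09}, 112 (2013), arXiv:1306.2386.
\bibitem{DL} R.~Deshpande and O.~Lunin, ``Multi-charged geometries with cosmological constant,'' arXiv:2408.08254.
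\bibitem{Chow4} D.~D.~K.~Chow, ``Two-charge rotating black holes in four-dimensional gauged supergravity,'' arXiv:1012.1851.
\bibitem{Wu5} S.~Q.~Wu, ``General nonextremal rotating charged AdS black holes in five-dimensional $U(1)^3$ gauged supergravity: a simple construction method,'' Phys. Lett. B \textbf{707}, 286 (2012), arXiv:1108.4159.
\bibitem{Wu7} S.~Q.~Wu, ``Two-charged non-extremal rotating black holes in seven-dimensional gauged supergravity: the single-rotation case,'' Phys. Lett. B \textbf{705}, 383 (2011), arXiv:1108.4158.
\bibitem{CCLP} Z.~W.~Chong, M.~Cveti\v c, H.~Lu and C.~N.~Pope, ``Non-extremal charged rotating black holes in seven-dimensional gauged supergravity,'' Phys. Lett. B \textbf{626}, 215 (2005), arXiv:hep-th/0412094.
\bibitem{BDHM} N.~Bobev, M.~David, J.~Hong and R.~Mouland, ``AdS$_7$ black holes from rotating M5-branes,'' arXiv:2307.06364.
\bibitem{ML4} L.~Ma and H.~Lu, ``Four-charge rotating AdS black holes in gauged STU supergravity,'' arXiv:2611.13074.
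\bibitem{WW} D.~Wu and S.~Q.~Wu, ``General non-extremal rotating charged AdS black hole solutions with four independent charge parameters in $D=4$, STU gauged supergravity,'' arXiv:2611.13151.
\bibitem{ML8} L.~Ma and H.~Lu, ``General eight-charge dyonic rotating AdS black holes in gauged STU supergravity,'' arXiv:2611.41150.
\bibitem{WZ} Y.-T.~Wang and W.~Zheng, ``Eight-charge rotating AdS black holes in gauged STU supergravity,'' arXiv:2611.36471.
\bibitem{WuKK} S.~Q.~Wu, ``General rotating charged Kaluza-Klein AdS black holes in higher dimensions,'' Phys. Rev. D \textbf{83}, 121502 (2011), arXiv:1108.4157.
\bibitem{DL2} R.~Deshpande and O.~Lunin, ``Rotating Einstein-Maxwell black holes in odd dimensions,'' arXiv:2411.01795.
\end{thebibliography}
\end{document}
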